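\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\rank}{rank}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\K{\mathcal{K}}
\def\vol{\mathrm{vol}}
\newcommand{\dlat}{\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}
\title{On covering minima and free planes of lattice arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the least density of a lattice arrangement of convex bodies in
$\R^n$ meeting all affine subspaces of a given dimension, from below by a
Rogers-Shephard type argument and from above by means of random lattices.
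It follows that the dimension of the free planes which can be guaranteed in
a lattice ball packing has the exact order $n/\log n$. We also show that the
least covering product lies between $n^{-0.292n}$ and $C^nn^{-n/4}$ for
large $n$, which disproves a conjecture of Gonz\'alez Merino and Schymura.
\end{abstract}

\maketitle

\section{Introduction and main results}

We work in $\R^n$, $n\geq2$, with Euclidean norm $|\cdot|$ and unit ball
$B_n$. We write $\vol_k$ for $k$-dimensional volume, $\vol=\vol_n$ and
$\kappa_n=\vol(B_n)$. Given a linear subspace $H$, let $H^\bot$ be its
orthogonal complement and $P_H$ the orthogonal projection onto it. An affine
subspace of dimension $k$ is called a $k$-flat. The family of convex bodies
is $\K^n$, and $K\in\K^n$ is \emph{symmetric} if $K=-K$, in which case
$\|\cdot\|_K$ is its norm and $K^\circ$ its polar. The letters $c,C$ stand
for positive absolute constants which may change from line to line.

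For a lattice $\Lambda\subset\R^n$ of full rank, with dual $\Lambda^*$, a
\emph{$\Lambda$-subspace} is a subspace spanned by vectors of $\Lambda$. If
$H$ is such a subspace, then $H^\bot$ is a $\Lambda^*$-subspace,
$P_{H^\bot}\Lambda$ is a lattice in $H^\bot$, and
\begin{equation}\label{e:duality}
(P_{H^\bot}\Lambda)^*=\Lambda^*\cap H^\bot,\qquad
\det(\Lambda\cap H)\det(P_{H^\bot}\Lambda)=\det\Lambda.
\end{equation}
The density of the arrangement $K+\Lambda$ is
$\delta(K,\Lambda)=\vol(K)/\det\Lambda$. Our general references are
\cite{AGM} for convex bodies and \cite{GL} for lattices.

A covering of space has density at least $1$. In 1976, G.~Fejes T\'oth
\cite{FT} asked how thin a lattice arrangement of balls can be if it is only
required to meet every $k$-flat. This requirement is measured by the
\emph{covering minima} of Kannan and Lov\'asz \cite{KL},
\[
\mu_i(K,\Lambda)=\inf\bigl\{\mu>0:\ \mu K+\Lambda\text{ meets every
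$(n-i)$-flat}\bigr\},\qquad 1\leq i\leq n,
\]
the last of which is the covering radius. The problem of finding
\[
d_{i,n}=\inf_{K,\Lambda}\mu_i(K,\Lambda)^n\delta(K,\Lambda)
\quad\text{and}\quad
p_n=\inf_{K,\Lambda}\mu_1(K,\Lambda)\cdots\mu_n(K,\Lambda)\,\delta(K,\Lambda)
\]
is the subject of \cite{GS}. The second quantity, the least \emph{covering
product}, was asked for by Betke, Henk and Wills \cite{BHW} as a dual of
Minkowski's second theorem.

Clearly $d_{n,n}=1$. Makai's conjecture \cite{Ma} that
$d_{1,n}=(n+1)/(2^nn!)$ follows from an inequality which Lian and Xue
\cite{LX} recently derived from the symmetric Mahler theorem \cite{OAI}.
Schnell \cite{Sc} proved that $p_2=3/4$, and Gonz\'alez Merino and Schymura
\cite[Section~4]{GS} conjectured that
\begin{equation}\label{e:conj}
p_n=\frac{n+1}{2^n}.
\end{equation}
They obtained the following estimates; see also \cite{MM} for lower bounds.

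\begin{thm}\label{t:GS}
We have $p_n\geq1/n!$. Moreover, if $K\in\K^n$ is symmetric then
\[
\mu_i(K,\Lambda)^n\delta(K,\Lambda)\geq\frac{i!}{n!}\,(Cn\log n)^{-(n-i)}.
\]
\end{thm}

The second estimate relies on one of two classical inequalities of Rogers
and Shephard \cite{RS1,RS2}, both of which we shall need.

\begin{thm}\label{t:RS}
Let $K\in\K^n$ and let $H$ be a subspace of dimension $k\in\{1,\dots,n-1\}$.
Then $\vol(K-K)\leq\binom{2n}{n}\vol(K)$ and
\begin{equation}\label{e:RS}
\vol_{n-k}(P_{H^\bot}K)\,\vol_k(K\cap H)\leq\binom nk\vol(K).
\end{equation}
\end{thm}

Alonso-Guti\'errez, Hern\'andez Cifre, Roysdon, Yepes Nicol\'as and Zvavitch
\cite{AHRYZ} carried these inequalities over to measures which are not
translation invariant. They integrate a covariogram against the measure, so
that an average over translates replaces the missing invariance, and they use
concavity to control a whole projection by a single section. We use a
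similar average for the counting measure of a lattice. Summing a Gaussian covariogram
over $\Lambda$ produces a large lattice section of $K$, and \eqref{e:RS} turns
it into a projection which is too small to cover. Our first main result is
the outcome.

\begin{theorem}\label{t:lower}
Let $1\leq i\leq n-1$ and $m=\min\{i,n-i\}$. Then, for every $K\in\K^n$ and
every lattice $\Lambda$,
\begin{equation}\label{e:lower}
\mu_i(K,\Lambda)^n\delta(K,\Lambda)\geq
\left(\frac{c\,m^{\frac12-\frac mn}}{n\log n}\right)^{mn/i}.
\end{equation}
\end{theorem}

For $i=n-k$ with $k$ fixed, this replaces the order $(n^2\log n)^{-k}$ of
Theorem~\ref{t:GS} by $(n\log n)^{-k}$, with no symmetry assumption. In the
opposite direction, one lattice serves for all $i$ at once.

\begin{theorem}\label{t:upper}
For every $n\geq2$ there is a lattice $\Lambda\subset\R^n$ of determinant $1$
whose non-zero vectors have length at least $c\sqrt n$, and such that
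\begin{equation}\label{e:upper}
\mu_i(B_n,\Lambda)\leq C\sqrt i\;n^{-\frac{n-i}{2n}}\qquad\text{for all }
1\leq i\leq n.
\end{equation}
\end{theorem}

The tools here are different: Thunder's mean value formula \cite{Th}, and a
bound of Regev and Stephens-Davidowitz \cite{RSD} for stable lattices, which
has the optimal order thanks to the slicing theorem of Klartag and Lehec
\cite{KLe}. The two theorems match in the following ranges.

\begin{corollary}\label{c:density}
If $1\leq i\leq\min\{n/2,n/\log n\}$ then
\begin{equation}\label{e:small_i}
\frac{c\sqrt i}{n\log n}\leq d_{i,n}^{1/n}\leq\frac{C\sqrt i}{n}.
\end{equation}
If $k=k(n)$ satisfies $k/n\to0$ and $(k\log n)/n\to\infty$, then
\begin{equation}\label{e:small_k}
d_{n-k,n}=n^{-(1/2+o(1))k}.
\end{equation}
\end{corollary}

A flat is called a \emph{free plane} of a ball packing if it misses the
interiors of all the balls. Let $f(n)$ be the largest $k$ such that every
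lattice ball packing in $\R^n$ has a free plane of dimension $k$. The problem
of estimating $f(n)$ goes back to Heppes \cite{Hep}, who found free lines in
$\R^3$; we refer to Zong's survey \cite{Zo} for its history. Henk, Ziegler
and Zong \cite{HZZ} related it to the covering minima and showed that $f(n)$
is far from $n$, and Henk \cite{He2} proved that $f(n)\geq n/\log_2n$ for
large $n$. We know of no earlier bound of the form $f(n)=o(n)$. We show that
Henk's estimate has the right order, and that it extends to exponentially
thin arrangements of arbitrary convex bodies.

\begin{theorem}\label{t:free}
In every dimension there is a lattice ball packing with no free plane of
dimension greater than $Cn/\log n$. On the other hand, let $0<b<2a$ and let
$n$ be large enough in terms of $a$ and $b$. If $K\in\K^n$ and
$\delta(K,\Lambda)\leq e^{-an}$, then $K+\Lambda$ misses a flat of dimension
$\lfloor bn/\log n\rfloor$. In particular, for large $n$,
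\[
\frac{cn}{\log n}\leq f(n)\leq\frac{Cn}{\log n}.
\]
\end{theorem}

Finally, \eqref{e:conj} fails in all large dimensions, and no bound of the
form $c^n$ can take its place.

\begin{theorem}\label{t:product}
Let $\beta=\pi^2/24-(\log2)^2/4=0.2911\ldots$ Then
\begin{equation}\label{e:product}
n^{-(\beta+o(1))n}\leq p_n\leq C^nn^{-n/4}.
\end{equation}
The upper bound holds even if the infimum defining $p_n$ is restricted to
$K=B_n$.
\end{theorem}

Section~\ref{s:lower} contains the proof of Theorem~\ref{t:lower}. In
Section~\ref{s:upper} we find the lattice of Theorem~\ref{t:upper} and deduce
Corollary~\ref{c:density} and Theorem~\ref{t:free}. The covering product is
treated in Section~\ref{s:product}. In Section~\ref{s:remark} we return to
Fejes T\'oth's question for balls and say what remains open.

\section{Rogers-Shephard type bounds for the covering minima}\label{s:lower}

\subsection{From sections to projections}

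We begin with the description of the covering minima by projections, due to
Kannan and Lov\'asz \cite{KL}. Since both directions will be used, we recall
the argument.

\begin{lemma}\label{l:KL}
The number $\mu_i(K,\Lambda)$ is the supremum of the covering radii
$\mu_i(P_EK,P_E\Lambda)$ over all $\Lambda^*$-subspaces $E$ of dimension $i$.
\end{lemma}

\begin{proof}
We may assume that $0\in\inter K$. For $x\in E$, the flat $x+E^\bot$ meets
$\mu K+\Lambda$ exactly when $x\in\mu P_EK+P_E\Lambda$. So the supremum is at
most $\mu_i(K,\Lambda)$.

Conversely, let $\mu$ exceed the supremum and let $x+V$ be an $(n-i)$-flat,
with $V$ linear. By Kronecker's theorem, the closure of $V+\Lambda$ is
$W+\Lambda$ for some $\Lambda$-subspace $W\supset V$. Take a
$\Lambda$-subspace $H\subset W$ of dimension $n-i$. The choice $E=H^\bot$
shows that $x+H$ meets $\inter(\mu K)+\Lambda$. This set is open and
$\Lambda$-invariant, and hence it meets $x+V$ as well.
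\end{proof}

In particular, if $\mu_i(K,\Lambda)=1$ then
\begin{equation}\label{e:cover}
\vol_i(P_EK)\geq\det(P_E\Lambda)
\end{equation}
for every $\Lambda^*$-subspace $E$ of dimension $i$. For $1\leq k\leq n-1$
we put
\[
s_{n,k}=\inf_{K,\Lambda}\ \delta(K,\Lambda)^{-1/n}\,
\sup_H\left(\frac{\vol_k(K\cap H)}{\det(\Lambda\cap H)}\right)^{1/k},
\]
where $K$ is symmetric and $H$ runs over the $\Lambda$-subspaces of dimension
$k$. The expression under the infimum is unchanged by dilating $K$, and by
applying the same invertible linear map to $K$ and $\Lambda$.

\begin{proposition}\label{p:transfer}
Let $1\leq i\leq n-1$ and $k=n-i$. Then
\begin{equation}\label{e:primal}
d_{i,n}^{i/n}\geq\binom nk^{-1}\Bigl(\frac{s_{n,k}}2\Bigr)^k
\end{equation}
and
\begin{equation}\label{e:dual}
d_{i,n}^{1/n}\geq\frac{i}{8en}\,s_{n,i}.
\end{equation}
\end{proposition}

\begin{proof}
Let $K\in\K^n$ be scaled so that $\mu_i(K,\Lambda)=1$, and write
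$\delta=\delta(K,\Lambda)$. Fubini's theorem gives
\[
\frac1{\vol(K)}\int_K\vol\bigl(K\cap(2x-K)\bigr)\,\dlat x=2^{-n}\vol(K).
\]
After a translation, we may thus assume that $K_0=K\cap(-K)$ has volume at
least $2^{-n}\vol(K)$. If $H$ is a $\Lambda$-subspace of dimension $k$, then
\eqref{e:duality}, \eqref{e:cover} and \eqref{e:RS} yield
\[
\frac{\det\Lambda}{\det(\Lambda\cap H)}\leq\vol_i(P_{H^\bot}K)
\leq\binom nk\frac{\vol(K)}{\vol_k(K_0\cap H)}.
\]
Taking the supremum over $H$ we get
$\binom nk\delta\geq s_{n,k}^k(2^{-n}\delta)^{k/n}$, which is
\eqref{e:primal}.

Next let $D=K-K$, which contains $K$, and let $E$ be a $\Lambda^*$-subspace
of dimension $i$. The polar of $P_ED$ in $E$ is $D^\circ\cap E$. By
\eqref{e:cover} and the Blaschke-Santal\'o inequality,
\[
\frac1{\det(\Lambda^*\cap E)}\leq\vol_i(P_ED)
\leq\frac{\kappa_i^2}{\vol_i(D^\circ\cap E)},
\]
and so $\kappa_i^{2/i}\geq s_{n,i}\bigl(\vol(D^\circ)\det\Lambda\bigr)^{1/n}$.
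Kuperberg's inequality $\vol(D)\vol(D^\circ)\geq\pi^n/n!$ (see \cite{Ku}) and
Theorem~\ref{t:RS} give $\vol(D^\circ)\vol(K)\geq\bigl(\pi/(4n)\bigr)^n$.
Since $\kappa_i^{2/i}\leq2\pi e/i$, we obtain \eqref{e:dual}.
\end{proof}

\subsection{Large lattice sections from the Gaussian covariogram}

Let $G$ denote a standard Gaussian vector in the space under consideration.
We use the following consequence of the theorems of Figiel and
Tomczak-Jaegermann and of Pisier, combined with Urysohn's inequality (see
\cite[Chapter~6]{AGM}).

\begin{thm}\label{t:ell}
There is an absolute constant $C_0\geq2$ such that every symmetric
$K\in\K^n$ of volume $1$ has a volume preserving linear image $K'$ with
$\E\|G\|_{K'}\leq\ell$, where $\ell=C_0\log n$.
\end{thm}

Accordingly, when bounding $s_{n,k}$ we may and will assume that
\begin{equation}\label{e:position}
\vol(K)=\det\Lambda=1\quad\text{and}\quad\E\|G\|_K\leq\ell.
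\end{equation}
We also note that, for a symmetric $T\in\K^k$,
\begin{equation}\label{e:markov}
\E\|G\|_T\leq M\quad\text{implies}\quad\vol_k(T)\geq(2M)^{-k}.
\end{equation}
Indeed, $2MT$ has Gaussian measure at least $1/2$ by Markov's inequality, and
the Gaussian density is smaller than $1/2$.

Finally, let $\lambda_1\leq\dots\leq\lambda_d$ be the successive minima of a
symmetric $T\in\K^d$ with respect to a lattice $\Gamma\subset\R^d$.
Minkowski's second theorem and a theorem of Henk \cite{He1} assert that
\begin{equation}\label{e:minima}
\lambda_1\cdots\lambda_d\,\delta(T,\Gamma)\leq2^d\quad\text{and}\quad
\#(T\cap\Gamma)\leq2^{d-1}\prod_{j=1}^d\Bigl(\frac2{\lambda_j}+1\Bigr).
\end{equation}
The first inequality alone gives $s_{n,k}\geq c/k$. The next result gains
almost a square root when $k=o(n)$.

\begin{proposition}\label{p:section}
If $1\leq k\leq n/2$, then
$s_{n,k}\geq c\,k^{-\frac12-\frac kn}/\log n$.
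\end{proposition}

\begin{proof}
Assume \eqref{e:position}. Given linearly independent
$v_1,\dots,v_k\in\Lambda$, let $H$ be their span and
\[
T=\Bigl\{t\in\R^k:\ \sum_{j=1}^kt_jv_j\in K\Bigr\}.
\]
The $v_j$ generate a sublattice of $\Lambda\cap H$, and hence
$\vol_k(K\cap H)/\det(\Lambda\cap H)\geq\vol_k(T)$. So it suffices to choose
them in such a way that $\vol_k(T)^{1/k}\geq c/(\sigma\ell\sqrt k)$, where
$\sigma=10k^{k/n}$.

Let $X=\sigma G$, let $\phi$ be its density, and put
$F(x)=\sum_{u\in\Lambda}\phi(x+u)$. Given $X=x$, choose $V\in\Lambda$ equal to
$u$ with probability $\phi(x+u)/F(x)$. The joint density
$\phi(x)\phi(x+u)/F(x)$ of $(X,V)$ is invariant under
$(x,u)\mapsto(x+u,-u)$. Therefore $X'=X+V$ has density $\phi$ too, and
$V=X'-X$ is a difference of two Gaussian vectors. In particular, with
$R=16\sigma\ell$,
\begin{equation}\label{e:short}
\P\bigl(\|V\|_K>R\bigr)\leq\frac18.
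\end{equation}
Now $F$ is the density of $X$ modulo $\Lambda$, on a torus of volume $1$.
Thus $\P\bigl(F(X)<1/8\bigr)\leq1/8$. Outside this event the law of $V$ is
controlled by the covariogram of $\phi$: for every finite $A\subset\Lambda$,
\begin{equation}\label{e:spread}
\P(V\in A)\leq\frac18+8\sum_{u\in A}\int_{\R^n}\phi(x)\phi(x+u)\,\dlat x
\leq\frac18+8\|\phi\|_\infty\,\#A.
\end{equation}
We distinguish two cases.

\smallskip
\noindent\emph{Case 1: $\P(V\in W)\leq1/2$ for every subspace $W$ with
$\dim W<k$.} Let $(X_j,V_j)$, $1\leq j\leq2k$, be independent copies of
$(X,V)$. As long as the span of $V_1,\dots,V_{j-1}$ has dimension less than
$k$, the vector $V_j$ enlarges it with conditional probability at least $1/2$.
Comparing with $2k$ tosses of a fair coin, we see that $V_1,\dots,V_{2k}$
include $k$ linearly independent vectors with probability at least $1/2$.

Let $g$ be a standard Gaussian vector in $\R^{2k}$, independent of the rest,
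and put $N=\E_g\|\sum_jg_jV_j\|_K$. For fixed $g$, each of the sums
$\sum_jg_jX_j$ and $\sum_jg_j(X_j+V_j)$ is distributed as $\sigma|g|G$. Hence
$\E N\leq2\sigma\ell\sqrt{2k}$, and $N\leq6\sigma\ell\sqrt{2k}$ with
probability at least $2/3$.

Fix an outcome in both events, and let $v_1,\dots,v_k$ be linearly independent
vectors among the $V_j$. By Jensen's inequality, dropping the other terms does
not increase $N$. So $\E\|G\|_T\leq6\sigma\ell\sqrt{2k}$, and
\eqref{e:markov} gives the required bound.

\smallskip
\noindent\emph{Case 2: $\P(V\in W)>1/2$ for some subspace $W$ with
$\dim W<k$.} Let $A=\Lambda\cap W\cap RK$. We have
$\|\phi\|_\infty\leq25^{-n}k^{-k}$, and thus \eqref{e:short} and
\eqref{e:spread} imply
\[
\#A\geq\frac1{32\|\phi\|_\infty}\geq4^nk^k.
\]
Let $w=\dim\lin A$, so that $1\leq w<k$. Let $\lambda_j$ be the successive
minima of $K$ with respect to $\Lambda$, and $\lambda_j'$ those of
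$K\cap\lin A$ with respect to $\Lambda\cap\lin A$. Then
$\lambda_j\leq\lambda_j'\leq R$ for $j\leq w$, and the second inequality in
\eqref{e:minima}, applied in $\lin A$, gives
$\#A\leq\prod_{j\leq w}(6R/\lambda_j')$. Therefore
\[
Q:=\lambda_1\cdots\lambda_w\leq(6R)^k\,4^{-n}k^{-k}.
\]
Since the $\lambda_j$ are non-decreasing, the first inequality in
\eqref{e:minima} yields
\[
\lambda_{w+1}\cdots\lambda_k
\leq(\lambda_{w+1}\cdots\lambda_n)^{\frac{k-w}{n-w}}
\leq(2^n/Q)^{\frac{k-w}{n-w}}.
\]
The number $\tau=(n-k)/(n-w)$ lies in $[1/2,1]$ and $6R\geq1$, whence
\[
\lambda_1\cdots\lambda_k\leq2^nQ^\tau
\leq2^n(6R)^k\bigl(4^{-n}k^{-k}\bigr)^{1/2}=\bigl(6R/\sqrt k\bigr)^k.
\]
Take linearly independent $v_j\in\Lambda$ with $\|v_j\|_K=\lambda_j$. Then $T$
contains the cross-polytope with semiaxes $1/\lambda_j$, and so
\[
\vol_k(T)\geq\frac{2^k}{k!\,\lambda_1\cdots\lambda_k}
\geq\bigl(3R\sqrt k\bigr)^{-k}.
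\]
This is again the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
If $m=i$, we combine Proposition~\ref{p:section} with \eqref{e:dual}. If
$m=n-i$, we combine it with \eqref{e:primal} and
$\binom nm\leq(en/m)^m$. In both cases we obtain
$d_{i,n}^{i/n}\geq\bigl(c\,m^{1/2-m/n}/(n\log n)\bigr)^m$.
\end{proof}

\section{A lattice with small covering minima}\label{s:upper}

\subsection{The choice of the lattice}

Let $\rho(\Lambda)$ be the Euclidean covering radius of a lattice in its
linear span. A lattice is \emph{stable} if its determinant is $1$ and all its
non-zero sublattices, of any rank, have determinant at least $1$. Regev and
Stephens-Davidowitz \cite[Section~6]{RSD} bounded the covering radius of a
stable lattice of rank $d$ by $C\sqrt d$ times the largest isotropic constant
of a symmetric convex body of dimension at most $d$. Isotropic constants are
uniformly bounded \cite{KLe}, and so the following holds.

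\begin{thm}\label{t:stable}
There is an absolute constant $C_1$ such that $\rho(\Lambda)\leq C_1\sqrt d$
for every stable lattice $\Lambda$ of rank $d$.
\end{thm}

We pass to other lattices by splitting off stable pieces, as is done in
\cite{RSD}.

\begin{lemma}\label{l:radius}
Let $\Lambda$ be a lattice of rank $d$ and let $a>0$. If
$\det M\geq a^{\rank M}$ for every non-zero sublattice $M\subset\Lambda^*$,
then $\rho(\Lambda)\leq C_1\sqrt d/a$.
\end{lemma}

\begin{proof}
We use induction on $d$. Choose a non-zero $\Lambda$-subspace $W$ minimizing
$r=\det(\Lambda\cap W)^{1/\dim W}$; it exists because only finitely many
sublattices have determinant below a given bound. Then $r^{-1}(\Lambda\cap W)$
is stable and $r\leq(\det\Lambda)^{1/d}\leq1/a$. By Theorem~\ref{t:stable},
\[
\rho(\Lambda\cap W)^2\leq C_1^2a^{-2}\dim W.
\]
If $\dim W=d$ we are done. Otherwise $P_{W^\bot}\Lambda$ satisfies the
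hypothesis, by \eqref{e:duality}. Approximating a point first modulo $W$ and
then inside $W$, we get
\[
\rho(\Lambda)^2\leq\rho(P_{W^\bot}\Lambda)^2+\rho(\Lambda\cap W)^2
\leq C_1^2a^{-2}d.\qedhere
\]
\end{proof}

Next we recall the extension of Siegel's mean value theorem to sublattices
\cite{Th}; see also \cite{SW}.

\begin{thm}\label{t:mean}
Let $\Gamma\subset\R^n$ be a random lattice of determinant $1$, distributed
according to the $\mathrm{SL}_n(\R)$-invariant probability measure, and let
$1\leq j\leq n-1$. The expected number of $j$-dimensional $\Gamma$-subspaces
$H$ with $\det(\Gamma\cap H)\leq t$ equals $b_{n,j}t^n$, where
\[
b_{n,j}=\frac1n\binom nj\prod_{l=1}^j\frac{\kappa_{n-l+1}}{\kappa_l}\cdot
\frac{\prod_{l=2}^j\zeta(l)}{\prod_{l=n-j+1}^n\zeta(l)}.
\]
\end{thm}

Thunder used this formula to exclude sublattices of small determinant, and
Shapira and Weiss \cite{SW} did so for all ranks simultaneously. Their
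estimate is the first step of the next proof. The point is that this one
condition controls the covering radii of all the infinitely many projections
in Lemma~\ref{l:KL}.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
For $1\leq l\leq n$ we have $(4/l)^{l/2}\leq\kappa_l\leq(2\pi e/l)^{l/2}$ and
$(n/l)^l\leq e^n$. Hence
\[
n^{-l/2}\leq\kappa_l\leq\bigl(e\sqrt{2\pi}\bigr)^nn^{-l/2}.
\]
Using also $\binom nj\leq2^n$, $1<\zeta(l)<2$ for $l\geq2$, and
$\sum_{l=1}^j(n-2l+1)=j(n-j)$, we obtain
$b_{n,j}\leq28^{nj}n^{-j(n-j)/2}$. Put
\[
a_j=\frac1{84}\,n^{\frac{n-j}{2n}},\qquad1\leq j\leq n.
\]
By Theorem~\ref{t:mean}, the probability that $\Gamma$ has a sublattice of
rank $j<n$ and determinant at most $a_j^j$ does not exceed $3^{-nj}$. For
$j=n$ there is no such sublattice. As $\Gamma^*$ has the same distribution as
$\Gamma$, it contains a non-zero vector of length at most $a_1$ with
probability at most $3^{-n}$. These probabilities add up to less than $1$. We
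fix $\Gamma$ avoiding all these events and let $\Lambda=\Gamma^*$. Its
non-zero vectors are longer than $a_1\geq c\sqrt n$.

Let $E$ be a $\Gamma$-subspace of dimension $i$. The dual of $P_E\Lambda$ is
$\Gamma\cap E$, and a sublattice of the latter of rank $j\leq i$ has
determinant at least $a_j^j\geq a_i^j$. So
$\rho(P_E\Lambda)\leq C_1\sqrt i/a_i$ by Lemma~\ref{l:radius}, and
Lemma~\ref{l:KL} gives \eqref{e:upper}.
\end{proof}

\subsection{Least densities and free planes}

Since $\kappa_n^{1/n}\leq C/\sqrt n$, it follows from \eqref{e:upper} that
\begin{equation}\label{e:d_upper}
d_{i,n}^{1/n}\leq C\sqrt{i/n}\;n^{-\frac{n-i}{2n}}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{c:density}]
If $i\leq n/\log n$ then $i^{i/n}\leq n^{i/n}\leq e$, and \eqref{e:small_i}
follows from \eqref{e:lower} and \eqref{e:d_upper}. Under the assumptions on
$k$ we have $k=n^{1-o(1)}$, $k^{k/n}=n^{o(1)}$ and $C^n=n^{o(k)}$. Thus both
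bounds for $d_{n-k,n}$ are of the form $n^{-(1/2+o(1))k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
Let $\Lambda$ be as in Theorem~\ref{t:upper}, and let $r\geq c\sqrt n$ be half
the length of its shortest non-zero vector. Then $rB_n+\Lambda$ is a packing,
and
\[
\mu_{n-k}(B_n,\Lambda)\leq C\sqrt n\,\exp\Bigl(-\frac{k\log n}{2n}\Bigr)<r
\]
whenever $C'n/\log n<k<n$, for a suitable absolute constant $C'$. For such
$k$, every $k$-flat meets the interior of a ball of the packing.

Next let $k=\lfloor bn/\log n\rfloor$. The base of the power in
\eqref{e:lower}, for $m=k$, is $n^{-1/2+o(1)}$. Hence
$d_{n-k,n}\geq e^{-(b/2+o(1))n}$. If $\delta(K,\Lambda)\leq e^{-an}$ and $n$ is
large, this forces $\mu_{n-k}(K,\Lambda)>1$, and so $K+\Lambda$ misses a
$k$-flat. Ball packings have exponentially small density \cite{KaLe}, and
therefore $f(n)\geq cn/\log n$, in agreement with \cite{He2}.
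\end{proof}

\section{The covering product}\label{s:product}

When $i$ and $n-i$ are both proportional to $n$, Proposition~\ref{p:section}
can be improved by choosing the subspace through the classical reduction
procedure of Korkine and Zolotarev. For $1\leq j\leq n-1$ we put
$\eta(j)=j\sum_{l=j}^{n-1}1/l$, and observe that
\begin{equation}\label{e:eta}
\eta(j)\leq\min\bigl\{n-j,\ 1+j\log(n/j)\bigr\}.
\end{equation}

\begin{lemma}\label{l:greedy}
Let $1\leq k\leq n-1$, $i=n-k$ and $\eta=\min\{\eta(i),\eta(k)\}$. For every
lattice $\Lambda\subset\R^n$ of determinant $1$ there is a $\Lambda$-subspace
$H$ of dimension $k$ with $\det(\Lambda\cap H)\leq n^{\eta/2}$. Moreover,
$s_{n,k}^k\geq(2\ell)^{-k}n^{-\eta/2}$.
\end{lemma}

\begin{proof}
Let $H_0=\{0\}$ and $D_0=1$. Suppose that a $\Lambda$-subspace $H_j$ of
dimension $j<k$ has been chosen, with $D_j=\det(\Lambda\cap H_j)$. By
Minkowski's first theorem, a shortest non-zero vector $u$ of
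$P_{H_j^\bot}\Lambda$ satisfies $|u|\leq\sqrt n\,D_j^{-1/(n-j)}$. For
$H_{j+1}=H_j+\R u$ we have $D_{j+1}=|u|D_j$, and so
\[
D_{j+1}^{1/(n-j-1)}\leq n^{\frac1{2(n-j-1)}}\,D_j^{1/(n-j)}.
\]
Iterating, $D_k\leq n^{\eta(i)/2}$. The same construction gives a
$\Lambda^*$-subspace $E$ of dimension $i$ with
$\det(\Lambda^*\cap E)\leq n^{\eta(k)/2}$, and
$\det(\Lambda\cap E^\bot)=\det(\Lambda^*\cap E)$ by \eqref{e:duality}. This
proves the first assertion.

Under \eqref{e:position}, Jensen's inequality gives
$\E\|P_HG\|_K\leq\ell$ for every subspace $H$. Thus
$\vol_k(K\cap H)\geq(2\ell)^{-k}$ by \eqref{e:markov}, and the second
assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:product}]
For the lattice of Theorem~\ref{t:upper},
\[
\kappa_n\prod_{i=1}^n\mu_i(B_n,\Lambda)
\leq C^n\kappa_n\sqrt{n!}\;n^{-(n-1)/4}.
\]
Since $\kappa_n\sqrt{n!}\leq(2\pi e)^{n/2}$, the upper bound follows.

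For the lower bound, let $n$ be large. As $d_{n,n}=1$, we have
$\log p_n\geq\sum_{i<n}\frac1n\log d_{i,n}$. By Theorem~\ref{t:lower}, each
term with $i<n/\log n$ is at least $-C\log n$, so that these terms add up to
at least $-Cn$. For the other terms we use \eqref{e:primal},
Lemma~\ref{l:greedy} and \eqref{e:eta}, which give
\[
\frac1n\log d_{i,n}\geq-h(i/n)\log n-C\,\frac ni\log\log n,
\]
where
\[
h(t)=\frac12\min\left\{\log\frac1t,\ \frac{1-t}{t}\log\frac1{1-t}\right\},
\qquad0<t<1.
\]
The error terms, summed over $n/\log n\leq i<n$, amount to
$O\bigl(n(\log\log n)^2\bigr)$. The second function in the minimum equals
$1-\sum_{r\geq1}t^r/(r(r+1))$, and hence $h$ is positive and decreasing.
Therefore
\[
\begin{split}
\frac1n\sum_{i=1}^{n-1}h(i/n)\leq\int_0^1h(t)\,\dlat t
&\leq\frac12\int_0^{1/2}\frac{1-t}{t}\log\frac1{1-t}\,\dlat t
 +\frac12\int_{1/2}^1\log\frac1t\,\dlat t\\
&=\frac12\int_0^{1/2}\frac1t\log\frac1{1-t}\,\dlat t=\beta,
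\end{split}
\]
by Euler's value of the dilogarithm at $1/2$. Altogether,
$\log p_n\geq-\beta n\log n-Cn(\log\log n)^2$.
\end{proof}

\section{A remark for Euclidean balls}\label{s:remark}

Fejes T\'oth's question concerns
$d_i(B_n)=\inf_\Lambda\mu_i(B_n,\Lambda)^n\delta(B_n,\Lambda)$. Here all
projections are balls, and lower bounds come directly from sublattices of
small determinant, as in \cite{He2,MM}. Indeed, \eqref{e:cover},
Lemma~\ref{l:greedy} and \eqref{e:eta} give
$d_i(B_n)^{1/n}\geq c\sqrt{i/n}\,n^{-m/(2i)}$, with $m=\min\{i,n-i\}$.
Comparing with Theorem~\ref{t:upper}, we find that
\[
c\sqrt{i/n}\;n^{-\frac{n-i}{2n}}\leq d_i(B_n)^{1/n}
\leq C\sqrt{i/n}\;n^{-\frac{n-i}{2n}}
\]
for large $n$, whenever $i\leq n/\log n$ or $n-i\leq n/\sqrt{\log n}$.

Our results leave three questions open. We do not determine the constant in
the order of $f(n)$. We have no upper bound matching Theorem~\ref{t:lower}
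when $n-i=o(n/\log n)$. Finally, a gap remains between the exponents $1/4$
and $\beta$ in \eqref{e:product}. This last one is a purely Euclidean matter:
if Lemma~\ref{l:greedy} held with $\eta=k(n-k)/n+o(n)$, the value suggested by
random lattices, then the proof above would give $p_n=n^{-(1/4+o(1))n}$.

\end{document}
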